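\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate,amsfonts,amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmbig}{Theorem}
\renewcommand{\thethmbig}{\Alph{thmbig}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\def\Cx{\mathbb{C}}
\def\Chat{\widehat{\mathbb{C}}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{\textsc{Universal natural families of entire maps: a short proof and a counterexample}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entire functions quasiconformally equivalent to a given function $f$ form its natural parameter space $M_f$. A theorem of Ferreira and van Strien states that $M_f$ is the image of a universal holomorphic family $\Phi$, that $\Phi$ is a covering, and hence that $M_f$ is a complex manifold. We give a short proof of the first assertion, under weaker hypotheses. The other two are false in the stated generality, as we show with an explicit function of order zero. We prove that they hold whenever the fibres of $\Phi$ are discrete, and verify this for all functions of finite type and for a class of functions of infinite type that includes $z+e^z$ and $(\sin z)/z$.
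\end{abstract}

\section{Introduction}\label{sec:intro}
Let $E$ be the space of entire functions, with the topology of locally uniform convergence. For a non-constant $f\in E$, the \textit{singular set} $S(f)$ is the closure in $\Cx$ of the set of critical and asymptotic values; over its complement, $f$ is a covering. The \textit{equivalence class} of $f$ is
\[ M_f := \{\psi\circ f\circ\varphi^{-1}\in E : \psi,\varphi\colon\Cx\to\Cx \text{ quasiconformal homeomorphisms}\}. \]
A \textit{natural family} over a Banach analytic manifold $M$ is a family of entire functions $f_\lambda=\psi_\lambda\circ g\circ\varphi_\lambda^{-1}$, $\lambda\in M$, in which $g\in E$ is fixed, $\psi_\lambda$ and $\varphi_\lambda$ are quasiconformal, and $\psi_\lambda(z)$ and $\varphi_\lambda(z)$ are holomorphic in $\lambda$ for each $z$.

When $S(f)$ is finite, $M_f$ is a complex manifold of dimension $\#S(f)+2$, by work of Eremenko and Lyubich \cite{EL92} (see also \cite{GK86}). To go beyond this case, Ferreira and van Strien \cite{FvS} introduced the Banach analytic manifold
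\[ T_f := T(F)\times(\Cx^*\times\Cx)^2, \qquad F:=S(f)\cup\{\infty\}, \]
where $T(F)$ is the Teichm\"uller space of the closed set $F$ (see Subsection \ref{ssec:teich}). Their main theorem \cite[Theorem 1]{FvS} assumes that $\#S(f)\geq2$ and $S(f)\neq\Cx$. It asserts that there is a \emph{covering} $\Phi\colon T_f\to M_f$ with properties (i) and (ii) below, so that $M_f$ is a complex manifold, whose dimension is finite exactly when $S(f)$ is finite.

We do not prove that statement in full, because it is false (Corollary \ref{cor:false}). We prove the parts that hold for every $f$, give a criterion for the remaining ones, and show that they can fail.

\subsection{The universal natural family}

\begin{thmbig}[Universal natural family]\label{thm:unf}
Let $f$ be an entire function with $\#S(f)\geq 2$. There is a surjection $\Phi\colon T_f\to M_f$ with the following properties.
\begin{enumerate}[(i)]
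\item $\Phi$ is continuous as a map into $E$, and $(x,z)\mapsto\Phi_x(z)$ is holomorphic on $T_f\times\Cx$.
\item For every natural family $(f_\lambda)_{\lambda\in M}$ containing $f$, or any other member of $M_f$, there is a holomorphic map $\phi\colon M\to T_f$ with $f_\lambda=\Phi_{\phi(\lambda)}$.
\item The fibres of $\Phi$ are the orbits of a group acting freely on $T_f$ by biholomorphisms.
\item $\Phi$ is a covering for the quotient topology on $M_f$ if and only if its fibres are discrete. In that case, $M_f$ has a complex structure for which $\Phi$ is locally biholomorphic.
\end{enumerate}
The dimension of $T_f$ is $\#S(f)+2$ if $S(f)$ is finite, and is infinite otherwise.
\end{thmbig}

The map $\Phi$ is the one constructed in \cite{FvS}. The proof is shorter because we work on the manifold of all pairs $(\psi,\varphi)$, and pass to $T_f$ only at the end. A natural family is already a holomorphic map into this manifold, so (ii) needs neither Mitra's universal holomorphic motion \cite{Mit00} nor a comparison between extensions of a motion. Parts (iii) and (iv) come from composing pairs. This replaces the path-lifting argument of \cite{FvS}, and with it the study of accesses to infinity and the theorems of Lindel\"of and Lehto--Virtanen.

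Discreteness of the fibres can often be read off from the singular set.

\begin{definition}
Let $\Sigma\subset\Cx$ be closed and discrete, with at least two points, and let $\delta(a):=\dist(a,\Sigma\setminus\{a\})$. Distinct points $a,b\in\Sigma$ are \textit{$L$-neighbours} if $|a-b|\leq L\min\{\delta(a),\delta(b)\}$. We say that $\Sigma$ has \textit{bounded gaps} if, for some $L\geq1$, any two of its points are joined by a finite chain of $L$-neighbours.
\end{definition}

\begin{thmbig}[Bounded gaps give a manifold]\label{thm:gaps}
Let $f$ be an entire function such that $F$ is a M\"obius image of $\Sigma\cup\{\infty\}$, where $\Sigma$ has bounded gaps. Then $\Phi$ is a covering, and $M_f$ is a complex manifold of the same dimension as $T_f$.
\end{thmbig}

Finite sets have bounded gaps, so this recovers the manifolds of Eremenko and Lyubich. The theorem also applies to $z+e^z$, whose singular values form an arithmetic progression, and, using the M\"obius map $1/w$, to $(\sin z)/z$.

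\subsection{An equivalence class that is not a manifold}
Some hypothesis is needed in Theorem \ref{thm:gaps}, and no other choice of $\Phi$ or of the topology on $M_f$ removes this need.

\begin{thmbig}[Large gaps can prevent a manifold structure]\label{thm:ex}
The entire function
\begin{equation}\label{eq:f}
f(z):=\int_0^z\prod_{n\geq1}\Bigl(1-\frac{\zeta}{a_n}\Bigr)\,d\zeta,\qquad a_n:=\exp\bigl((n!)^2\bigr),
\end{equation}
has an infinite discrete singular set. No topology on $M_f$ has all of the following properties.
\begin{enumerate}[(a)]
\item $M_f$ is locally homeomorphic to a Banach space.
\item The inclusion $M_f\to E$ is continuous.
\item For every natural family containing $f$, the map $\lambda\mapsto f_\lambda\in M_f$ is continuous.
\end{enumerate}
\end{thmbig}

\begin{cor}\label{cor:false}
The function \eqref{eq:f} satisfies the hypotheses of \cite[Theorem 1]{FvS}, but no map $T_f\to M_f$ with properties (i) and (ii) is a covering, whichever topology is put on $M_f$.
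\end{cor}

Indeed, a covering is a surjective local homeomorphism. This gives (a), and then (i) gives (b) and (ii) gives (c).

The obstruction consists of Dehn twists in annuli of large modulus. Such twists are a familiar reason why the mapping class group of a surface of infinite type can fail to act discretely on Teichm\"uller space. For this failure, and for geometric conditions that prevent it, see Fujikawa, Shiga, and Taniguchi \cite{FST04}; Theorem \ref{thm:gaps} is in the spirit of their work. What we add is that suitable twists lift through $f$, and that a category argument then excludes every manifold structure. The group in (iii) is an analogue of the group of liftable mapping classes of a rational map; see e.g.\ \cite{HK}.

Section \ref{sec:prelim} lists the standard results that we use. Theorems \ref{thm:unf} and \ref{thm:gaps} are proved in Section \ref{sec:families}. Theorem \ref{thm:ex} is proved in Section \ref{sec:ex}, which uses only Subsections \ref{ssec:qc} and \ref{ssec:pairs}.

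\section{Preliminaries}\label{sec:prelim}
\subsection{Quasiconformal maps}\label{ssec:qc}
Unless we say otherwise, quasiconformal maps are homeomorphisms of $\Cx$, extended to fix $\infty$. We write $\mu_\psi$ for the Beltrami coefficient of $\psi$ and $K(\psi)$ for its maximal dilatation, and often omit the sign $\circ$. \textit{Uniform convergence} of homeomorphisms refers to the spherical metric; it is preserved by composition and inversion. If $\psi f=g\varphi$ with $f,g$ entire and $\psi,\varphi$ homeomorphisms, then $S(g)=\psi(S(f))$.

\begin{theorem}[See {\cite[Chapter 3]{AIM09}}]\label{thm:compact}
The $K$-quasiconformal maps fixing $0$ and $1$ form a compact set under uniform convergence, which shrinks to $\{\id\}$ as $K\to1$. Moreover, every $K$-quasiconformal map $\psi$ satisfies
\begin{equation}\label{eq:qs}
|a-b|\leq t|a-c|\quad\Longrightarrow\quad|\psi(a)-\psi(b)|\leq C_K\max\{t^K,t^{1/K}\}\,|\psi(a)-\psi(c)|.
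\end{equation}
\end{theorem}

Let $M(\Cx)$ be the open unit ball of $L^\infty(\Cx)$. Recall that a locally bounded map from an open subset of a Banach space to a Banach space is holomorphic if it is holomorphic along every complex line \cite{Muj86}.

\begin{theorem}[Ahlfors--Bers \cite{AB60}, Bers--Royden \cite{BR86}]\label{thm:AB}\leavevmode
\begin{enumerate}[(1)]
\item Each $\mu\in M(\Cx)$ is the Beltrami coefficient of a unique quasiconformal map $w^\mu$ fixing $0$ and $1$. The map $\mu\mapsto w^\mu$ is continuous for uniform convergence, and $\mu\mapsto w^\mu(z)$ is holomorphic for each $z$.
\item If the maps $\psi_\lambda$, $\lambda\in M$, are quasiconformal and $\lambda\mapsto\psi_\lambda(z)$ is holomorphic for each $z$, then $\lambda\mapsto\mu_{\psi_\lambda}\in M(\Cx)$ is holomorphic.
\end{enumerate}
\end{theorem}

For a disc $M$, part (2) is \cite[Theorem 2]{BR86}, applied to $\psi_\lambda\psi_{\lambda_0}^{-1}$ and combined with the chain rule. The general case follows by restricting to lines.

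\subsection{The Teichm\"uller space of a closed set}\label{ssec:teich}
Let $F\subset\Chat$ be closed. Call a homeomorphism of $\Chat$ \textit{$F$-trivial} if it is isotopic to the identity through homeomorphisms fixing $F$ pointwise. After a change of coordinate, assume that $0,1,\infty\in F$. Then $T(F)$ is the quotient of $M(\Cx)$ in which $\mu$ and $\nu$ are identified when $(w^\mu)^{-1}w^\nu$ is $F$-trivial. Its complex structure is defined by the following result.

\begin{theorem}[Lieb; see {\cite[Section 7]{EM00}} or {\cite[Section 3]{DFM26}}]\label{thm:lieb}
$T(F)$ is a Banach analytic manifold, and the projection $M(\Cx)\to T(F)$ is holomorphic, with a local holomorphic section through every point of $M(\Cx)$.
\end{theorem}

If $F$ is countable, then $T(F)$ is the classical Teichm\"uller space of $\Chat\setminus F$, a surface with no ideal boundary. In particular, $\dim T(F)=\#F-3$ for finite $F$. We use the following form of this identification only for Theorem \ref{thm:gaps}.

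\begin{theorem}[See \cite{EMc88} and {\cite[Section 7]{EM00}}]\label{thm:homotopy}
Let $F\subset\Chat$ be closed and at most countable, with $\#F\geq3$. A quasiconformal homeomorphism of $\Chat$ that fixes $F$ pointwise, and is homotopic to the identity as a self-map of $\Chat\setminus F$, is $F$-trivial.
\end{theorem}

\section{Parameter families of entire functions}\label{sec:families}
\subsection{The manifold of pairs}\label{ssec:pairs}
Fix a non-constant $f\in E$. Let $Q$ be the set of pairs $q=(\psi,\varphi)$ of quasiconformal maps for which
\[ \tilde\Phi(q):=\psi f\varphi^{-1} \]
is entire, so that $\tilde\Phi(Q)=M_f$. A pair belongs to $Q$ exactly when $\mu_\varphi=f^*\mu_\psi$, where $f^*\mu=(\mu\circ f)\overline{f'}/f'$. Let $A_\psi$ be the affine map that agrees with $\psi$ at $0$ and $1$, viewed as a point of $\Cx^*\times\Cx$. Then
\[ Q\to M(\Cx)\times(\Cx^*\times\Cx)^2,\qquad(\psi,\varphi)\mapsto(\mu_\psi,A_\psi,A_\varphi) \]
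is a bijection, with inverse $(\mu,A,B)\mapsto(Aw^\mu,Bw^{f^*\mu})$. These coordinates make $Q$ a Banach analytic manifold.

The operator $f^*$ is complex linear of norm at most one, and $\mu_{\psi_n}\to\mu_\psi$ is equivalent to $K(\psi_n\psi^{-1})\to1$. Theorem \ref{thm:AB} therefore gives two descriptions that do not mention coordinates:
\begin{enumerate}
\item[(Q1)] A map $\lambda\mapsto(\psi_\lambda,\varphi_\lambda)\in Q$ is holomorphic if and only if $\psi_\lambda(z)$ and $\varphi_\lambda(z)$ are holomorphic in $\lambda$ for each $z$.
\item[(Q2)] $(\psi_n,\varphi_n)\to(\psi,\varphi)$ in $Q$ if and only if $K(\psi_n\psi^{-1})\to1$ and both components converge uniformly.
\end{enumerate}
In particular, $(\tilde\Phi(q))_{q\in Q}$ is a natural family containing $f$. The next lemma is proved by differentiating the relation $g\varphi=\psi f$, an idea found in Buff and Ch\'eritat \cite{BC04}.

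\begin{lemma}\label{lem:hol}
The map $\tilde\Phi\colon Q\to E$ is continuous, even for uniform convergence of pairs, and $(q,w)\mapsto\tilde\Phi(q)(w)$ is holomorphic on $Q\times\Cx$.
\end{lemma}
\begin{proof}
Continuity follows from that of composition and inversion. Let $t\mapsto(\psi_t,\varphi_t,w_t)$ be a holomorphic disc in $Q\times\Cx$, and put $g_t=\psi_tf\varphi_t^{-1}$ and $z=\varphi_0^{-1}(w_0)$. Since $g_t(\varphi_t(z))=\psi_t(f(z))$ and $g_t'\to g_0'$ locally uniformly,
\[ g_t(w_t)=\psi_t(f(z))+\bigl(g_0'(w_0)+o(1)\bigr)\bigl(w_t-\varphi_t(z)\bigr)\qquad(t\to0). \]
The last factor is holomorphic and vanishes at $t=0$, so $g_t(w_t)$ has a complex derivative at $t=0$. As the disc was arbitrary, the lemma follows.
\end{proof}

Pairs are composed componentwise. The group
\[ G:=\{(h,k)\in Q: hf=fk\} \]
acts freely on $Q$ by $(\psi,\varphi)(h,k)=(\psi h,\varphi k)$, and it acts by biholomorphisms because of (Q1). Its orbits are the fibres of $\tilde\Phi$, since $\tilde\Phi(q)=\tilde\Phi(q')$ says precisely that $q^{-1}q'\in G$.

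\subsection{Universal natural families}
Assume now that $S:=S(f)$ has at least two points. Then so does $f^{-1}(S)$, by Picard's theorem if $f$ is transcendental and by surjectivity otherwise. Composing $f$ with affine maps on both sides does not change $M_f$, so we may assume that
\[ 0,\ 1,\ f(0),\ f(1)\in S. \]
Let $\Pi\colon Q\to T_f$ be the projection $(\psi,\varphi)\mapsto([\mu_\psi],A_\psi,A_\varphi)$. By Theorem \ref{thm:lieb}, it is holomorphic and has a local holomorphic section through every point. From the definitions,
\begin{equation}\label{eq:fibre}
\Pi(\psi,\varphi)=\Pi(\psi',\varphi')\iff\psi^{-1}\psi'\text{ is $F$-trivial and }\varphi=\varphi'\text{ on }\{0,1\}.
\end{equation}
If $(h,k)\in G$, then $h$ preserves $S$ and $k$ preserves $f^{-1}(S)$. Hence
\[ N:=\{(h,k)\in G: h\text{ is $F$-trivial and }k=\id\text{ on }f^{-1}(S)\} \]
is a normal subgroup of $G$. The lifting argument below goes back to \cite{EL92}; for arbitrary singular sets it appears in Epstein and Rempe-Gillen \cite[Proposition 2.3]{ER15}.

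\begin{lemma}\label{lem:lift}
The fibres of $\Pi$ are the orbits of $N$.
\end{lemma}
\begin{proof}
By \eqref{eq:fibre}, $\Pi$ is constant on orbits. Conversely, suppose that $\Pi(\psi,\varphi)=\Pi(\psi',\varphi')$, and let $h_t$ be an isotopy relative to $F$ from $\id$ to $h=\psi^{-1}\psi'$. It suffices to find $k$ with $(h,k)\in N$. Indeed, $(\psi h,\varphi k)\in Q$ then has the same coordinates as $(\psi',\varphi')$, so the two pairs are equal.

Lift the homotopy $h_tf$ through the covering $f\colon f^{-1}(\Cx\setminus S)\to\Cx\setminus S$. This gives maps $k_t$ with $k_0=\id$ and $fk_t=h_tf$. Extend them by the identity on $f^{-1}(S)$, and put $k=k_1$.

To see that $k$ is continuous at $z\in f^{-1}(S)$, take an arbitrarily small disc $D$ about $z$ with $f(z)\notin f(\partial D)$. Every $h_t$ fixes $f(z)$, so for $z'$ near $z$ the path $t\mapsto h_t(f(z'))$ misses $f(\partial D)$. The path $t\mapsto k_t(z')$ therefore stays in $D$.

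The isotopy $h_t^{-1}$ lifts in the same way to maps $l_t$. The paths $l_tk_t(z)$ and $k_tl_t(z)$ lie in a fibre of $f$, so they are constant. Thus $k$ is a homeomorphism with inverse $l_1$. Away from the critical points of $f$, it is locally $h$ composed with conformal maps. Isolated points are removable, so $k$ is $K(h)$-quasiconformal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unf}]
Since $N\subset G$, Lemma \ref{lem:lift} gives a surjection $\Phi\colon T_f\to M_f$ with $\tilde\Phi=\Phi\circ\Pi$.

(i) Locally, $\Phi$ is $\tilde\Phi$ composed with a holomorphic section of $\Pi$, so Lemma \ref{lem:hol} applies.

(ii) If $f_\lambda=\psi_\lambda g\varphi_\lambda^{-1}$ belongs to $M_f$ for one $\lambda$, then $g=\psi f\varphi^{-1}$ for some $(\psi,\varphi)\in Q$. Take $\phi(\lambda)=\Pi(\psi_\lambda\psi,\varphi_\lambda\varphi)$, which is holomorphic by (Q1).

(iii) The group $\Gamma=G/N$ acts freely on $T_f=Q/N$, and its orbits are the fibres of $\Phi$. Local sections of $\Pi$ show that its elements act holomorphically.

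(iv) A covering has discrete fibres. Conversely, assume that the fibres are discrete. We claim that $\Phi$ is injective near each $x=\Pi(q)$, where $q=(\psi,\varphi)$. Otherwise, a local section provides sequences $q_n=(\psi_n,\varphi_n)$ and $q_n'=(\psi_n',\varphi_n')$ tending to $q$, with $\gamma_n:=q_n^{-1}q_n'\in G\setminus N$. The components of $\gamma_n$ tend uniformly to the identity, and
\[ K\bigl((\psi\psi_n^{-1}\psi_n')\psi^{-1}\bigr)\leq K(\psi\psi_n^{-1})\,K(\psi_n'\psi^{-1})\to1. \]
So $q\gamma_n\to q$ by (Q2). The points $\Pi(q\gamma_n)\neq x$ then converge to $x$ within its fibre, a contradiction.

Let $V$ be an open set on which $\Phi$ is injective. Since $\Gamma$ acts freely, $\Phi^{-1}(\Phi(V))$ is the disjoint union of the translates $V\gamma$, $\gamma\in\Gamma$. The quotient map of a group action is open, so each translate is mapped homeomorphically onto the open set $\Phi(V)$. Thus $\Phi$ is a covering. Its local inverses differ locally by elements of $\Gamma$, and so define a holomorphic atlas. The space $M_f$ is Hausdorff because it injects continuously into $E$.

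Finally, if $S$ is finite then $\dim T_f=(\#F-3)+4=\#S+2$. If $S$ is infinite, take distinct points $s_1,\dots,s_m\in S\setminus\{0,1\}$, and smooth compactly supported functions $\chi_i$ that vanish at $0$ and $1$ and satisfy $\chi_i(s_j)=\delta_{ij}$. For small $t\in\Cx^m$, the maps $z+\sum t_i\chi_i(z)$ are quasiconformal. They give a local holomorphic right inverse of the holomorphic map $[\mu]\mapsto(w^\mu(s_i))_i\in\Cx^m$. Hence $\dim T(F)\geq m$ for every $m$.
\end{proof}

\subsection{Singular sets with bounded gaps}
Theorem \ref{thm:gaps} rests on a rigidity statement that does not involve $f$.

\begin{lemma}\label{lem:rigid}
Let $\Sigma$ have bounded gaps, and let $u_n$ be quasiconformal homeomorphisms of $\Chat$ that map $\Sigma\cup\{\infty\}$ onto itself. If $u_n\to\id$ uniformly and $K(u_n)\to1$, then $u_n$ is $(\Sigma\cup\{\infty\})$-trivial for large $n$.
\end{lemma}
\begin{proof}
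Remove from $\Cx$ the open discs of radius $\delta(a)/3$ about the points $a\in\Sigma$. If $\Sigma$ is finite, remove also the exterior of a large closed disc. What remains is a deformation retract $W$ of $\Cx\setminus\Sigma$. We show that, for large $n$, the map $u_n$ fixes $\Sigma\cup\{\infty\}$ pointwise and
\begin{equation}\label{eq:close}
|u_n(z)-z|<\dist(z,\Sigma)\qquad(z\in W).
\end{equation}
Straight segments then give a homotopy in $\Cx\setminus\Sigma$ from $u_n|_W$ to the inclusion of $W$. So $u_n$ is homotopic to the identity on $\Cx\setminus\Sigma$, and Theorem \ref{thm:homotopy} applies.

If $\Sigma$ is finite, $W$ is compact and both claims follow from $u_n\to\id$. Let $\Sigma$ be infinite. Then $u_n$ fixes $\infty$, the only accumulation point of $\Sigma$. By Theorem \ref{thm:compact} and affine rescaling, for all large $n$ and any two distinct fixed points $a,b\in\Cx$ of $u_n$,
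\begin{equation}\label{eq:rescale}
|z-a|\leq L|a-b|\quad\Longrightarrow\quad|u_n(z)-z|<\frac{|a-b|}{4L^2}.
\end{equation}

Suppose that $u_n$ fixes the $L$-neighbours $a$ and $b$, and let $c$ be an $L$-neighbour of $a$. Then $|c-a|\leq L|a-b|$ and $|a-b|\leq L|a-c|\leq L^2\delta(c)$. By \eqref{eq:rescale}, $|u_n(c)-c|<\delta(c)$, so $u_n(c)=c$. For large $n$, the map $u_n$ fixes one chosen pair of neighbours. Following chains, we conclude that it fixes all of $\Sigma$.

Now let $z\in W$, let $a\in\Sigma$ be nearest to $z$, and put $d=|z-a|\geq\delta(a)/3$. Since $\Sigma$ is unbounded, some chain from $a$ has a first point $b$ with $|a-b|\geq d$. Its predecessor $b'$ either equals $a$ or satisfies $\delta(b')\leq|b'-a|<d$. In both cases $\delta(b')\leq3d$, so $d\leq|a-b|\leq d+3Ld\leq4Ld$. Now \eqref{eq:rescale} gives \eqref{eq:close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
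By Theorem \ref{thm:unf}(iv), it suffices to show that a sequence $x_n\to x=\Pi(\psi,\varphi)$ in the fibre of $x$ is eventually constant. A local section lifts it to $(\psi h_n,\varphi k_n)\to(\psi,\varphi)$, with $(h_n,k_n)\in G$. By (Q2), the maps $\psi h_n\psi^{-1}$ tend to the identity and their dilatations tend to $1$.

These maps preserve $\psi(F)$. By \eqref{eq:qs}, quasiconformal maps of $\Cx$ preserve the property of having bounded gaps, so $\psi(F)$ is again a M\"obius image of some $\Sigma'\cup\{\infty\}$, where $\Sigma'$ has bounded gaps. Lemma \ref{lem:rigid}, applied in this M\"obius coordinate, shows that $h_n$ is $F$-trivial for large $n$.

For $z\in\{0,1\}$ we then have $f(k_n(z))=h_n(f(z))=f(z)$ and $k_n(z)\to z$. Hence $k_n(z)=z$ for large $n$, and $x_n=x$ by \eqref{eq:fibre}.
\end{proof}

\section{Twisting between sparse critical values}\label{sec:ex}
In this section we prove Theorem \ref{thm:ex}. Let $f$ be given by \eqref{eq:f}, and let $Q$ and $\tilde\Phi$ be as in Subsection \ref{ssec:pairs}. The critical points of $f$ are the points $a_n$, and they are simple. Write $v_n:=f(a_n)$. We will find, at every point of $M_f$, arbitrarily small loops along which one critical value winds around the origin.

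\begin{lemma}\label{lem:values}
We have $\log|v_n|\leq n(n!)^2$ for all $n$, and $\log|v_n|\geq(n!)^2/2$ for large $n$. The preimage under $f$ of a bounded set has only bounded components, and $S(f)=\{v_n:n\geq1\}$.
\end{lemma}
\begin{proof}
Note that $a_{m+1}\geq20a_m$. For $x\in[0,a_n]$, the factor $1-x/a_m$ has modulus at most $a_n$ if $m<n$, and at most $1$ if $m\geq n$. Hence $|v_n|\leq a_n^n$.

For $n\geq2$ and $x\in[a_n/4,a_n/2]$, the factors with $m<n$ have modulus at least $1$. The product of the others is at least $1-\sum_{m\geq n}x/a_m\geq1/4$. Since $f'$ has constant sign on $(a_{n-1},a_n)$, we get $|v_n-v_{n-1}|\geq a_n/16$. But $|v_{n-1}|\leq a_{n-1}^{n-1}\leq a_n^{1/n}$, so $|v_n|\geq a_n^{1/2}$ for large $n$.

As $\sum a_n^{-\varepsilon}<\infty$ for every $\varepsilon>0$, both $f'$ and $f$ have order zero. Wiman's theorem \cite[Chapter 3]{Boa54} states that a non-constant entire function of order less than $1/2$ satisfies $\limsup_{r\to\infty}\min_{|z|=r}|f(z)|=\infty$. So $f$ is unbounded on every unbounded connected set. In particular it has no finite asymptotic value, and the remaining claims follow.
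\end{proof}

For $j\geq1$, let $Q_j$ consist of the pairs in $Q$ for which each of the two components $u$ satisfies
\[ K(u)\leq j,\qquad|u(0)|\leq j,\qquad1/j\leq|u(1)-u(0)|\leq j. \]
These sets exhaust $Q$, and $Q_{j+1}$ is a neighbourhood of $Q_j$ in $Q$. By Theorem \ref{thm:compact}, and because locally uniform limits of entire functions are entire, $Q_j$ is compact for uniform convergence. Thus the sets $X_j:=\tilde\Phi(Q_j)$ are compact in $E$, and their union is $M_f$. On each of them, the large critical values can be told apart by size.

\begin{lemma}\label{lem:label}
For each $j$ there is $n_j$ such that, for all $n\geq n_j$ and $(\psi,\varphi)\in Q_j$,
\begin{equation}\label{eq:order}
\log|\psi(v_n)|\geq\frac{(n!)^2}{3j}\qquad\text{and}\qquad|\psi(v_m)|<|\psi(v_n)|^{1/3}\quad\text{for }m<n.
\end{equation}
For such $n$, the formula $V_n(\psi f\varphi^{-1}):=\psi(v_n)$, $(\psi,\varphi)\in Q_j$, defines a function $V_n\colon X_j\to\Cx^*$ that is continuous for the topology of $E$.
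\end{lemma}
\begin{proof}
By \eqref{eq:qs}, there is $C=C(j)$ such that $\log|\psi(w)|\leq j\log^+|w|+C$ for all $w$, and $\log|\psi(w)|\geq j^{-1}\log|w|-C$ for $|w|\geq C$. For large $n$ and $m<n$, Lemma \ref{lem:values} then gives
\[ \log|\psi(v_m)|\leq\frac{j(n!)^2}{n}+C,\qquad\log|\psi(v_n)|\geq\frac{(n!)^2}{2j}-C, \]
and \eqref{eq:order} follows.

List the critical values of $g=\psi f\varphi^{-1}$, one for each critical point, in order of modulus. By \eqref{eq:order}, the $n$-th entry is $\psi(v_n)$, with no tie, whenever $n\geq n_j$. So $\psi(v_n)$ depends only on $g$. Finally, give $Q_j$ the topology of uniform convergence. Then $V_n\circ\tilde\Phi$ is continuous, and $\tilde\Phi\colon Q_j\to X_j$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. So $V_n$ is continuous.
\end{proof}

\begin{lemma}\label{lem:loops}
Let $q=(\psi,\varphi)\in Q$. For all large $n$ there is a path $q_n(t)=(\psi_{n,t},\varphi_{n,t})$, $t\in[0,1]$, in $Q$ such that:
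\begin{enumerate}[(1)]
\item $q_n(0)=q$, and $q_n(t)\to q$ as $n\to\infty$, uniformly in $t$;
\item $\psi_{n,t}(v_n)=e^{2\pi i\,n!\,t}\,\psi(v_n)$;
\item $\tilde\Phi(q_n(1))=\tilde\Phi(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q\in Q_j$ and $g=\tilde\Phi(q)$. Put $r=|\psi(v_n)|^{1/3}$ and $R=\{w:r\leq|w|\leq r^2\}$. Take $n\geq n_j$ so large that $r$ exceeds $|\psi(z)|$ and $|g(\varphi(z))|$ for $z=0,1$. By \eqref{eq:order}, the annulus $R$ misses $S(g)=\{\psi(v_m):m\geq1\}$.

Let $\theta(w)$ equal $0$ for $|w|\leq r$, equal $\log(|w|/r)/\log r$ on $R$, and equal $1$ for $|w|\geq r^2$. Define the twists
\[ h_t(w):=e^{2\pi i\,n!\,t\,\theta(w)}\,w. \]
Off $R$, the map $h_t$ is conformal. On $R$, in the coordinate $\log w$, it is a shear of slope
\[ \frac{2\pi\,n!\,t}{\log r}\leq\frac{18\pi j\,t}{n!}, \]
by \eqref{eq:order}. Let $q_n(t)$ be the point of $Q$ with coordinates $(\mu_{h_t\psi},A_\psi,A_\varphi)$. Its first component is $h_t\psi$, because $h_t$ fixes $\psi(0)$ and $\psi(1)$. Since $h_th_s^{-1}=h_{t-s}$, the bound on the slope shows that $q_n$ is continuous and satisfies (1). Property (2) holds because $|\psi(v_n)|=r^3>r^2$.

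For (3), we lift $h_1$ through $g$. Let $\Delta=\{|w|<r^3\}$, and let $U$ be a component of $g^{-1}(\Delta)$. It is bounded by Lemma \ref{lem:values}, and simply connected by the maximum principle. So $g\colon U\to\Delta$ is proper. Its critical points are simple and, by \eqref{eq:order}, lie among $\varphi(a_1),\dots,\varphi(a_{n-1})$. By the Riemann--Hurwitz formula, its degree is at most $n$.

The rotations $w\mapsto e^{2\pi is}w$ of $R$ lift through the covering $g\colon g^{-1}(R)\to R$ to a flow $\sigma_s$. In each $U$, the map $\sigma_1$ permutes the at most $n$ points of each fibre, so $\sigma_{n!}=\id$. Consequently,
\[ k(z):=\begin{cases}\sigma_{n!\,\theta(g(z))}(z),&g(z)\in R,\\ z,&\text{otherwise}\end{cases} \]
is continuous. It is a homeomorphism, whose inverse is obtained by reversing the flow. It satisfies $gk=h_1g$, and so it is quasiconformal. By the choice of $n$, it fixes $\varphi(0)$ and $\varphi(1)$. Now $(h_1\psi)f(k\varphi)^{-1}=h_1gk^{-1}=g$, so $(h_1\psi,k\varphi)$ belongs to $Q$. This pair has the coordinates of $q_n(1)$, which proves (3).
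\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
The claim about $S(f)$ follows from Lemma \ref{lem:values}. Suppose that $M_f$ carries a topology satisfying (a), (b), and (c). By (b), the sets $X_j$ are closed. By (a) and Baire's theorem, some $X_j$ contains a non-empty open set $B$ homeomorphic to a ball in a Banach space. Choose $q=(\psi,\varphi)\in Q_j$ with $\tilde\Phi(q)\in B$, and take the paths $q_n$ of Lemma \ref{lem:loops}.

By (c), the map $\tilde\Phi\colon Q\to M_f$ is continuous. So, for large $n$, the path $q_n$ lies in $Q_{j+1}$ and $\tilde\Phi\circ q_n$ is a closed loop in $B$. For large $n$, Lemma \ref{lem:label} also gives a function $V_n\colon X_{j+1}\to\Cx^*$, which is continuous on $B$ by (b). Since $B$ is simply connected, the loop
\[ t\mapsto V_n\bigl(\tilde\Phi(q_n(t))\bigr)=e^{2\pi i\,n!\,t}\,\psi(v_n) \]
is null-homotopic in $\Cx^*$. But its winding number is $n!$, a contradiction.
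\end{proof}

\begin{remark}
The example contradicts the last lemma of \cite[Section 3]{FvS}, which asserts that $\Phi$ is locally injective. The argument given there joins an element of $G$ close to the identity to the identity by a path in $G$. This is impossible for the pairs $(h_1,k)$ obtained above from $q=(\id,\id)$. Along such a path the critical points, and hence the critical values, could not move, whereas $h_1$ is a non-trivial power of a Dehn twist.
\end{remark}

\begin{remark}
When $S(f)$ is infinite, the quotient topology in Theorems \ref{thm:unf} and \ref{thm:gaps} cannot be replaced by that of $E$. The compact sets $X_j$ are defined for every $f$. If $M_f\subset E$ were locally homeomorphic to $T_f$, one of them would have interior by Baire's theorem, and $T_f$ would be finite-dimensional.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AB60} L. Ahlfors and L. Bers, Riemann's mapping theorem for variable metrics, \textit{Ann. of Math.} 72 (1960), 385--404.
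\bibitem{AIM09} K. Astala, T. Iwaniec, and G. Martin, \textit{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.
\bibitem{BR86} L. Bers and H. L. Royden, Holomorphic families of injections, \textit{Acta Math.} 157 (1986), 259--286.
\bibitem{Boa54} R. P. Boas, \textit{Entire Functions}, Academic Press, 1954.
\bibitem{BC04} X. Buff and A. Ch\'eritat, Upper bound for the size of quadratic Siegel disks, \textit{Invent. Math.} 156 (2004), 1--24.
\bibitem{DFM26} X. Dong, A. Farhath G., and S. Mitra, Teichm\"uller space of a closed set in the Riemann sphere, arXiv:2603.05328.
\bibitem{EMc88} C. J. Earle and C. T. McMullen, Quasiconformal isotopies, in \textit{Holomorphic Functions and Moduli I}, Springer, 1988, 143--154.
\bibitem{EM00} C. J. Earle and S. Mitra, Variation of moduli under holomorphic motions, \textit{Contemp. Math.} 256 (2000), 39--67.
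\bibitem{ER15} A. Epstein and L. Rempe-Gillen, On invariance of order and the area property for finite-type entire functions, \textit{Ann. Acad. Sci. Fenn. Math.} 40 (2015), 573--599.
\bibitem{EL92} A. Eremenko and M. Lyubich, Dynamical properties of some classes of entire functions, \textit{Ann. Inst. Fourier} 42 (1992), 989--1020.
\bibitem{FvS} G. R. Ferreira and S. van Strien, Holomorphic motions, natural families of entire maps, and multiplier-like objects for wandering domains, arXiv:2307.00679.
\bibitem{FST04} E. Fujikawa, H. Shiga, and M. Taniguchi, On the action of the mapping class group for Riemann surfaces of infinite type, \textit{J. Math. Soc. Japan} 56 (2004), 1069--1086.
\bibitem{GK86} L. Goldberg and L. Keen, A finiteness theorem for a dynamical class of entire functions, \textit{Ergodic Theory Dynam. Systems} 6 (1986), 183--192.
\bibitem{HK} E. Hironaka and S. Koch, A disconnected deformation space of rational maps, arXiv:1602.07378.
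\bibitem{Mit00} S. Mitra, Teichm\"uller spaces and holomorphic motions, \textit{J. Anal. Math.} 81 (2000), 1--33.
\bibitem{Muj86} J. Mujica, \textit{Complex Analysis in Banach Spaces}, North-Holland, 1986.
\end{thebibliography}

\end{document}
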